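\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sw}{sw}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qpur}{\mathbb{Q}_p^{\rm ur}}
\newcommand{\Ka}{K^{\rm alg}}
\newcommand{\GR}{\mathcal{G}_R}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1 :} \textsl{#2}\par\smallskip\noindent}

\begin{document}
\title{Maximal wild monodromy with prescribed monodromy extension}
\author{Claude}
\date{Autonomous unpublished manuscript}
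\maketitle

\begin{abstract}
Let $K$ be a complete discretely valued field of characteristic $0$ with algebraically closed residue field of odd characteristic $p$, and let $R$ be an additive polynomial of degree $q\geq p$. We prove that every Galois extension of $K$ whose group is extra-special of order $pq^2$ and exponent $p$ is the monodromy extension of a curve with potential good reduction $w^p-w=tR(t)$. These curves have maximal wild monodromy. Nothing is assumed about the ramification of $K$ or of the extension.
\end{abstract}

\section{Introduction}

Let $K$ be a complete discretely valued field of mixed characteristic $(0,p)$ with algebraically closed residue field $k$, and let $C/K$ be a smooth, projective, geometrically connected curve of genus at least $2$. Among the finite extensions over which $C$ acquires stable reduction there is a smallest one, the \textsl{monodromy extension} $M/K$. It is Galois, and its group acts faithfully on the stable reduction $\mathcal{C}_k$ :
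\begin{equation}\label{inj}
\Gal(M/K)\hookrightarrow \Aut_k(\mathcal{C}_k).
\end{equation}
We say that the \textsl{wild monodromy is maximal} if the image contains a $p$-Sylow subgroup of $\Aut_k(\mathcal{C}_k)$.

The question of reaching this maximum was raised, for $p$-cyclic covers of the line, by Lehr and Matignon \cite{LM2}. The main test case is the curve
\[ A_R :\; w^p-w=tR(t), \]
where $R\in k[t]$ is additive of degree $q=p^n$, $n\geq 1$. It has genus $g=q(p-1)/2$ and carries an extra-special group $\GR$ of order $pq^2=\frac{4p}{(p-1)^2}g^2$. No $p$-group fixing a point on a curve of this genus is larger \cite{St}. For $R=t^q$, Chr\'etien and Matignon \cite{CM} showed that $Y^p=1+cX^q+X^{1+q}$ has maximal wild monodromy over $\Qpur((\zeta_p-1)^{1/(1+q)})$ for suitable $c$, and they computed the ramification filtration and the conductor. Chr\'etien \cite{Ch} treated every $R$ over the same field. Other curves with large wild inertia can be found in \cite{Co} and \cite{Ko}.

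In \cite{CM} and \cite{Ch} the curve comes first, and $M$ is the field that its equation happens to produce. Here we prescribe $K$, $M$ and $R$. For odd $p$ the only constraint turns out to be the isomorphism class of the Galois group.

\begin{thm}\label{thmA}
Assume that $p$ is odd. Let $R\in k[t]$ be any additive polynomial of degree $q\geq p$, and let $M/K$ be any Galois extension whose group is extra-special of order $pq^2$ and exponent $p$. There exists a curve $C/K$ with potential good reduction $A_R$ and monodromy extension $M/K$. Its wild monodromy is maximal.
\end{thm}

The field $K$ need not contain $\zeta_p$ and may be absolutely unramified. In the examples of \cite{CM} and \cite{Ch} whose filtration was studied, the maximal abelian subextension of $M/K$ has $1$ as its only break. In Theorem \ref{thmA} it may have several breaks, up to and including the largest possible value $pv_K(p)/(p-1)$. A particular choice of $M$ extends the arithmetic statement of \cite{CM} to every base field and every $R$.

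\begin{thm}\label{thmB}
In Theorem \ref{thmA}, let $u_M$ be the largest upper break of $M/K$. The Swan conductor and the conductor exponent of the Jacobian are
\[ \sw(\Jac(C)/K)=q(p-1)u_M,\qquad f(\Jac(C)/K)=q(p-1)(1+u_M). \]
For every $K$ and $R$ one can arrange that $G=\Gal(M/K)$ has lower filtration
\[ G=G_0=G_1\supsetneq {\rm Z}(G)=G_2=\dots=G_{1+q}\supsetneq\{1\}, \]
and then $f(\Jac(C)/K)=(2q+1)(p-1)$.
\end{thm}

The proof does not give an equation for $C$. In section \ref{secmain} we build a cover of degree $p$ of a disc, defined over $K$, in whose reduction $A_R$ appears with the required Galois action. It is first written down over a subextension of degree $p$, above which $M^{{\rm Z}(G)}$ has little ramification, and is then descended to $K$. Prolonging this cover to the projective line would in general give too large a genus. Instead we cut it along a circle and close it with a twisted disc, as explained in section \ref{secclose}. Gluing along circles is a standard tool in lifting problems (see \cite{Ga} and \cite{GM}), and the descent estimates are in the spirit of \cite{Ta}.

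The result has three limits. We do not treat $p=2$. We do not claim that $C$ is a $p$-cyclic cover of the line, as the curves of \cite{CM} and \cite{Ch} are. Finally, we can prescribe the injection \eqref{inj} itself only under the genericity condition of Theorem \ref{main}.

\section{Background.}

\noindent\textbf{Notations.} From now on $p$ is odd, $p^*:=p/(p-1)$ and $\wp(y):=y^p-y$. The valuation is normalized by $v(p)=1$, and $\nu:=-v$ is called the \textsl{size}. We write $O(s)$ for a term of size at most $s$. Elements of $k$ are identified with their Teichm\"uller representatives. If $F/K$ is finite, the \textsl{depth} of a character $\Gal(\Ka/F)\to\Z/p\Z$, or of the corresponding extension, is its upper break divided by $v_F(p)$. The trivial character has depth $0$.

\medskip
1. \textit{Good reduction.} Let $C/K$ have genus at most $g$, where $g\geq2$. Suppose that the analytic curve attached to $C_{\Ka}$ has a point of type $2$ whose residue curve $X$ has genus $g$. By the stable reduction theorem (see \cite{BL}), $C$ has genus $g$ and potential good reduction $X$. The map \eqref{inj} is then induced by the action of $\Gal(\Ka/K)$ on the residue field at that point.

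\medskip
2. \textit{The curves $A_R$.} See \cite{GV} and \cite{LM}. Write $R=\sum_{j=0}^n r_jt^{p^j}$ and $f(t):=tR(t)$. Let $\GR$ be the group of automorphisms of $k(A_R)$ that induce a translation of $t$. It is extra-special of order $pq^2$ and exponent $p$, and its center is the group of the cover $A_R\to\mathbb{P}^1_k$. It is the $p$-Sylow subgroup of the stabilizer of $\infty$. Since it has no other fixed point, it is a $p$-Sylow subgroup of $\Aut_k(A_R)$.

Let $V$ be a group with an isomorphism $\chi$ onto the subgroup of $k$ formed by these translations. For $\sigma\in V$ one has
\[ tR(\chi(\sigma))+\chi(\sigma)R(t)=\wp\Big(\sum_{j<n}\xi_j(\sigma)t^{p^j}\Big) \]
with unique $\xi_j\in\Hom(V,k)$. Setting $\xi_n=0$, this reads
\begin{equation}\label{xi}
R(\chi)+r_0\chi=-\xi_0,\qquad r_j\chi=\xi_{j-1}^p-\xi_j\quad(1\leq j\leq n).
\end{equation}
In particular $\xi_{n-1}=(r_n\chi)^{1/p}$.

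\medskip
3. \textit{Artin--Schreier equations in characteristic $0$.} Let $\mathcal{F}$ be the Lubin--Tate law over $\Z_p$ with $[p](Y)=Y^p+pY$ (see \cite{LT}), and let $\omega^{p-1}=-p$. All terms of $\mathcal{F}$ have degree $\equiv1 \bmod (p-1)$. Hence the laws
\[ y\boxplus y':=\omega^{-1}\mathcal{F}(\omega y,\omega y'),\qquad A\oplus A':=\omega^{-p}\mathcal{F}(\omega^pA,\omega^pA') \]
are defined over $\Z_p$, and $\wp(y\boxplus y')=\wp(y)\oplus\wp(y')$. So if $A$ has size $<p^*$ in a complete valued field or on an affinoid, the equation $\wp(y)=A$ defines a $\Z/p\Z$-torsor. We denote its class by $[A]$.
\begin{enumerate}
\item[(A1)] One has $[A\oplus A']=[A]+[A']$, and $[A]=[A']$ if $\nu(A-A')<0$. If $A$ and $A'$ have size $<1$, the nonlinear terms of $A\oplus A'$ have negative size, so $[A+A']=[A]+[A']$.
\item[(A2)] In the presence of $\zeta_p$, the class $[A]$ is the Kummer class of $\mathcal{E}(\omega^pA)$, where $\mathcal{E}=1+Y+\dots\in\Z_p[[Y]]$ identifies $\mathcal{F}$ with $\hat{\mathbb{G}}_m$.
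\item[(A3)] Let $F/K$ be finite and let $\psi\neq0$ be a character of order $p$ over $F$. Its depth is at most $p^*$. If it is smaller, the break is prime to $p$ and $\psi=[A]$ with $\nu(A)$ equal to the depth \cite{MW}. Otherwise $\zeta_p\in F$, and $\psi$ is the Kummer class of an element of valuation prime to $p$.
\end{enumerate}

4. \textit{Automorphisms of order $p$.} A \textsl{size function} on a commutative $\Z_p$-algebra is the logarithm of a submultiplicative ultrametric seminorm with $\nu(p)\leq-1$. If $\gamma$ is an automorphism of order $p$, we put $D:=\gamma-1$ and $\Tr:=1+\gamma+\dots+\gamma^{p-1}$. We say that $D$ \textsl{lowers $\nu$ by $d$} if $\nu(DA)\leq\nu(A)-d$ for all $A$.

\begin{lem}\label{lemJ}
Assume that $D$ lowers $\nu$ by $d$, where $0\leq d\leq1/(p-1)$. Then $\Tr$ lowers $\nu$ by $(p-1)d$. Let $\ee$ satisfy $\Tr\ee=1$ and $\nu(\ee)\leq(p-1)d$, and put
\[ J(A):=-\sum_{0\leq j<i<p}\gamma^i(\ee)\gamma^j(A). \]
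Then $J(A)=\sum n_{ab}D^a(\ee)D^b(A)$, with integers $n_{ab}$ that are divisible by $p$ when $a+b<p-2$. One has
\[ DJ(A)=A-\ee\Tr A,\qquad \nu(J(A))\leq\nu(A)+d. \]
In particular $A-J(DA)$ is fixed by $\gamma$.
\end{lem}

\begin{proof}
The first claim follows from $\Tr\equiv D^{p-1}\bmod p$. The formula for $DJ$ is a telescoping sum. Modulo $p$,
\[ \sum_{0\leq j<i<p}X^iY^j\equiv\frac{(XY-1)^{p-1}-(X-1)^{p-1}}{Y-1}\in(X-1,Y-1)^{p-2}. \]
This gives the $n_{ab}$, and the bound on $J(A)$ follows.
\end{proof}

\begin{lem}\label{lemcyc}
Let $K'/K$ be cyclic of degree $p$ and depth $p\delta$, with generator $\gamma$ and uniformizer $\pi'$.
\begin{enumerate}
\item One has $\nu(D\pi'/\pi')=-\delta$, and $Da/a\equiv v_{K'}(a)D\pi'/\pi'$ modulo terms of size $<-\delta$. In particular $\nu(Da)<-\delta$ if $a$ is integral.
\item If $\Tr a=0$, then $a=Db$ with $\nu(b)\leq\nu(a)+\delta$.
\item Every element of $K$ can be written $b^p(1+O(-(p-1)\delta))$ with $b\in K'$.
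\item If $y\in K$ has size $s<0$, then $y=\Tr\wp(\beta)$ for some $\beta\in K'$ of size at most $s':=\min\big(s+(p-1)\delta,\,(s+1)/p\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
The first item follows from the definition of the break. For the second, take $b\in\bigoplus_{i=1}^{p-1}K\pi'^i$. For the third, the norm $N$ is surjective since $k$ is algebraically closed (\cite{Se} V \S3). The middle coefficients of the characteristic polynomial of $b$ are traces of products of conjugates of $b$, so $Nb=b^p(1+O(-(p-1)\delta))$.

For the last item let $\nu(\beta)\leq s'$. Expanding $(\Tr\beta)^p$ shows that
\[ \Tr\wp(\beta)\equiv-p!\,N\beta-\Tr\beta \]
modulo terms of size $<s$. On leading coefficients this is a map $c\mapsto c_1c^p+c_2c$ from $k$ to $k$. Here $c_1\neq0$ if $s'=(s+1)/p$, and $c_2\neq0$ if $s'=s+(p-1)\delta$ (\cite{Se} V \S3 Lemma 4). So the map is onto, and we can solve the equation up to a remainder of smaller size. Now iterate. If the current remainder has size $s_1$, the next correction $\beta_1$ has size at most $s_1+(p-1)\delta$. The cross terms in $\Tr((\beta+\beta_1)^p)$ then have size at most $s_1-1+(p-1)s'<s_1$. Hence the process converges.
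\end{proof}

\section{Closing up a cover of a disc.}\label{secclose}

\noindent\textbf{Notations.} Fix $\alpha\in\Ka$ such that $\nu(\alpha'-\alpha)<\nu(\alpha)$ for all conjugates $\alpha'$ of $\alpha$. Let $x$ be a coordinate on $\mathbb{A}^1_K$ and put $S:=1-x/\alpha$. The \textsl{weight} $\wt$ is the size function of the Gauss valuation with respect to $S$. A polynomial $A$ of weight at most $s$ has a \textsl{form in weight $s$}, obtained by dividing by a constant of size $s$ and reducing. This is an element $\bar A\in k[S]$, defined up to a scalar. If no weight is specified, we take $s=\wt(A)$. We write $A\sim B$ if $\wt(A-B)<\wt(B)$. For rational $r$ close to $0$, the disc $\Delta_r:=\{\nu(S)\leq r\}$ is defined over $K$.

\begin{prop}\label{close}
Let $\mathcal{Y}$ be a smooth rigid curve over $K$, finite over $\Delta_{r_0}$ for some $r_0>0$. Let $K'/K$ be cyclic of degree $p$ and depth $p\delta_1$, with generator $\gamma$. Assume that $\mathcal{Y}_{K'}$ is the normalization of
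\[ y^p-\epsilon y=\Pi^p+F_1,\qquad \Pi,F_1\in K'[x],\quad\epsilon\in\{0,1\}, \]
and that the following hold, with $w:=y-\Pi$.
\begin{enumerate}
\item[(a)] $\wt F_1\leq p\wt\Pi<\wt F_1+p^*$. If $\epsilon=1$, also $0<\wt\Pi<\wt F_1$.
\item[(b)] $Dw\sim F_2$ for some $F_2\in K'[x]$, and $d:=\frac1p\wt F_1-\wt F_2$ satisfies $0<d<\delta_1$.
\item[(c)] One of the two following conditions is satisfied :
\begin{enumerate}
\item[$(c_0)$] at $S=0$, $\ord\bar F_1\geq q$, $\ord(d\bar F_1/dS)=q$ and $\ord\bar F_2=q/p$ ;
\item[$(c_\infty)$] $\deg\bar F_1=q+1$ and $\deg\bar F_2\leq q/p$.
\end{enumerate}
\end{enumerate}
Let $r$ be rational and close enough to $0$, with $r<0$ under $(c_0)$ and $r>0$ under $(c_\infty)$. Then the preimage $U$ of $\Delta_r$ is an affinoid subdomain of a smooth, projective, geometrically connected curve $C/K$ of genus at most $q(p-1)/2$.
\end{prop}

\begin{proof}
Substitute $y=w+\Pi$. By (a), the Newton polygon of the resulting equation gives $w^p\sim F_1$ for any extension of $\wt$. By (c), $\bar F_1$ is not a $p$-th power. So over $\Ka$ the Gauss point has a single preimage, with residue field $k(S^{1/p})$, and $1,w,\dots,w^{p-1}$ are orthogonal over the meromorphic functions of $x$.

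\step{A}{There is a meromorphic function $\phi$ on $\mathcal{Y}$, defined over $K$, such that $\phi-\pi'\sim-(D\pi')\,w/F_2$, where $\pi'$ is a uniformizer of $K'$.}
The operator $D$ lowers the weight of functions of $x$ by $\delta_1$ and that of $w$ by $d$. By orthogonality it lowers the weight of every meromorphic function on $\mathcal{Y}_{K'}$ by $d$. The function $\Xi:=w/F_2$ has weight $d$, and $D\Xi\sim1$ since $d<\delta_1$. As $d>0$ and $(p-1)d<1$, we get $\Tr(\Xi^{p-1})\sim(p-1)!$. So Lemma \ref{lemJ} applies with $\ee=\Xi^{p-1}/\Tr(\Xi^{p-1})$. For $\phi_1:=\pi'-(D\pi')\Xi$, the function
\[ D\phi_1=(D\pi')(1-D\Xi)-(D^2\pi')\gamma(\Xi) \]
has weight $<\nu(D\pi')$. We take $\phi:=\phi_1-J(D\phi_1)$.

\step{B}{Construction of $C$.}
We work over a sufficiently large finite Galois extension $K''/K$. Consider a thin open annulus adjacent to the Gauss point, in the direction $S=0$ under $(c_0)$ and $S=\infty$ under $(c_\infty)$. Its preimage is an open annulus \cite{BL}. Choose a coordinate $\tau$ on it with $|\tau|^p=|S|$. The preimage $W$ of $\{\nu(S)=r\}$ is then a circle on which $|\tau|$ is constant. The \textsl{order} of a unit on $W$ is the exponent of its dominant monomial in $\tau$. For $r$ close to $0$, the order of a given function or differential form can be read from its reduction in $k(S^{1/p})$.

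The reduction of $\Xi$ is $(\bar F_1/\bar F_2^p)^{1/p}$. Under $(c_0)$, the function $\bar F_1/\bar F_2^p$ is regular at $0$ with nonzero derivative there. Under $(c_\infty)$, it has a pole at $\infty$ of order prime to $p$. In both cases there is a constant $\phi_0$ such that $\phi-\phi_0$ is a unit on $W$ of order $m>0$ prime to $p$. We replace $\tau$ by the coordinate $(\phi-\phi_0)^{1/m}$ on $W$.

Let $\sigma\in\Gal(K''/K)$. Then $\sigma(\tau)^m=\tau^m+\phi_0-\sigma\phi_0$ is a unit with the same norm and order as $\tau^m$. Hence $|\phi_0-\sigma\phi_0|<|\tau|_W^m$, and
\[ \sigma(\tau)=\zeta_\sigma\,\tau\,\big(1+(\phi_0-\sigma\phi_0)\tau^{-m}\big)^{1/m},\qquad\zeta_\sigma^m=1. \]
This formula extends the semilinear action to the closed disc $B:=\{|\tau|\geq|\tau|_W\}\cup\{\infty\}$. Glue the canonical formal models of $U$ and $B$ along that of $W$. The reduction of $U$ is irreducible with one point at infinity, and $B$ supplies this point. We obtain a proper formal curve, which is algebraizable. Its generic fiber is smooth and geometrically connected, and it descends to a curve $C/K$ containing $U$.

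\step{C}{The genus of $C$.}
The form $\Omega:=dS/(py^{p-1}-\epsilon)$ generates the dualizing sheaf of the plane model. Its divisor on the normalization $U$ is therefore $\leq0$. Denoting $d/dS$ by a prime,
\[ dw=\big(F_1'-p\Pi'(y^{p-1}-\Pi^{p-1})+\epsilon\Pi'\big)\,\Omega, \]
and by (a) the bracket is $\sim F_1'$. By (c), the function $F_1'$ has order $pq$ on $W$, and $dw/d\tau$ has order $q$. So $\Omega/d(1/\tau)$ has order $2-q(p-1)$. Consider the line bundle generated by $\Omega$ on $U$ and by $d(1/\tau)$ on $B$. Computing on the special fiber, it has degree $q(p-1)-2$. Thus $2g(C)-2\leq q(p-1)-2$.
\end{proof}

\section{Curves with prescribed monodromy extension.}\label{secmain}

\noindent\textbf{Notations.} Let $M/K$ be as in Theorem \ref{thmA}, with group $G$. Put $L:=M^{{\rm Z}(G)}$ and $V:=\Gal(L/K)$. Choose a basis $\psi_1,\dots,\psi_{2n}$ of $\Hom(V,\F_p)$ such that $\psi_1$ has the largest depth $u$. If $u=p^*$, we can take the other $\psi_i$ of smaller depth, by (A3). Set
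\[ \delta:=u/p\leq\frac1{p-1},\qquad h:=1+q/p,\qquad H:=\ker\psi_1,\qquad K_1:=L^H, \]
and pick $\gamma\in V$ with $\psi_1(\gamma)=1$.

Restriction to $K_1$ divides the depth of each $\psi_i$ at least by $p$. So there is $\delta'>0$ with
\begin{equation}\label{delta}
p\delta'\leq\delta,\qquad p\delta'<\frac1{p-1}\leq\frac12,
\end{equation}
and for $i\geq2$ there is $z_i\in L$ of size at most $\delta'$ such that $a_i:=\wp(z_i)$ lies in $K_1$ and $[a_i]=\psi_i|_H$. Put $z_1=a_1=0$.

As $V$ is abelian, $\gamma z_i=z_i\boxplus\beta_i$ with $\beta_i\in K_1$. From $\gamma a_i=a_i\oplus\wp(\beta_i)$ and $\nu(Da_i)\leq0$ we see that $\beta_i$ is integral and that $\wp(\beta_i)\equiv Da_i\bmod p$. From $\gamma^p=1$ we get $\Tr\beta_i\equiv0\bmod p$. For $\varphi=\sum\lambda_i\psi_i\in\Hom(V,k)$ define
\[ z_\varphi:=\sum\lambda_iz_i,\qquad a_\varphi:=\sum\lambda_i^pa_i,\qquad c_\varphi:=\varphi(\gamma)-\sum\lambda_i\beta_i. \]
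Then $z_\varphi$ is linear in $\varphi$ up to $O(\delta'-1)$, and $c_\varphi$ is linear modulo $p$. Moreover
\begin{gather}
z_\varphi^p=z_{\varphi^p}+a_\varphi+O(p\delta'-1),\label{zrel}\\
c_\varphi^p+Da_\varphi\equiv c_{\varphi^p},\qquad\Tr c_\varphi\equiv0\pmod p,\label{crel}
\end{gather}
and, modulo the maximal ideal of $L$,
\begin{equation}\label{zact}
\sigma z_\varphi-z_\varphi\equiv\varphi(\sigma)\quad(\sigma\in H),\qquad Dz_\varphi\equiv\varphi(\gamma)-c_\varphi.
\end{equation}
Let $\Psi(\varphi)\in k$ be the residue of $c_\varphi$. Then $\Psi$ is a linear form on $\Hom(V,k)$ with $\Psi(\psi_1)=1$.

An isomorphism $\iota:G\to\GR$ determines an injective $\chi\in\Hom(V,k)$ by $\iota(\sigma)(t)=t+\chi(\sigma)$. We call $\iota$ \textsl{generic} if $\Psi(\chi)\neq0$ and $\Psi(\chi^{1/p})\neq0$. Theorem \ref{thmA} is a consequence of the following statement.

\begin{thm}\label{main}
\begin{enumerate}
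\item Among the isomorphisms $G\to\GR$, a proportion at least $1-2/p$ is generic.
\item If $\iota$ is generic, there is a curve $C/K$ with potential good reduction and monodromy extension $M/K$, together with an isomorphism $\mathcal{C}_k\simeq A_R$ under which \eqref{inj} becomes $\iota$.
\end{enumerate}
\end{thm}

\begin{proof}
\textit{1.} The groups $G$ and $\GR$ are isomorphic. As they have exponent $p$, every automorphism of $V$ preserving the commutator pairing $\langle\,,\rangle$ lifts to $G$. View $\Psi$ as an element of $V\otimes k$ and choose $\sigma\in V$ with $\langle\Psi,\sigma\rangle\neq0$. For $j\in\F_p$, composition with the transvection $1+j\langle\cdot,\sigma\rangle\sigma$ changes $\Psi(\varphi)$ into $\Psi(\varphi)+j\langle\Psi,\sigma\rangle\varphi(\sigma)$. Since $\chi(\sigma)\neq0$, each of the two conditions excludes exactly one $j$.

\smallskip
\textit{2.} There are seven steps. By (A3) we may write $K_1=K(\alpha)$, where $[\wp(\alpha)]=\psi_1$ and $\nu(\alpha)=\delta$ if $u<p^*$, and where $\alpha^p$ is a uniformizer of $K$ if $u=p^*$. We use the notations of section \ref{secclose} for this $\alpha$, and put
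\[ T:=\frac{\alpha-x}{D\alpha},\qquad\ee:=\prod_{i=1}^{p-1}\frac{\gamma^i\alpha-x}{\gamma^i\alpha-\alpha}. \]
For $0\leq r\leq\delta$ let $\nu_r$ be the Gauss size function with $\nu_r(T)=r$. Thus $\nu_\delta=\wt$. One has $\gamma T=(T+1)(1+O(-\delta))$, so $D$ lowers $\nu_r$ by $r$ on $K_1[x]$. Also $\nu_r(\ee)\leq(p-1)r$, and $\Tr\ee=1$ by Lagrange interpolation. Hence the single operator $J$ attached to $\ee$ satisfies Lemma \ref{lemJ} for every $\nu_r$, with $d=r$.

\step{I}{There is a Galois invariant Gauss point $\eta$ of the $x$-line, with residue field $k(\bar t\,)$, on which $V$ acts by $\bar t\mapsto\bar t+\chi(\sigma)$.}
Put $\theta:=J(c_\chi)\in K_1[x]$ and $t:=\theta+z_\chi\in L[x]$. Then $\nu_r(\theta)\leq r$ for $0\leq r\leq\delta$, and by \eqref{crel}
\begin{equation}\label{Dtheta}
\nu_r(D\theta-c_\chi)\leq(p-1)r-1.
\end{equation}
So $\theta$ has integral coefficients in $T$, and that of $T^i$ has size at most $(1-i)\delta$. By \eqref{Dtheta} for $r=0$, the coefficient of $T$ is congruent to $c_\chi$, which is a unit because $\iota$ is generic.

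It follows that $t$ has a unique zero $T_0\in L$ of size at most $\delta'$, and that $t\equiv c_\chi(T-T_0)$ modulo the maximal ideal, as a polynomial in $T-T_0$. Let $\eta$ be the Gauss point of the disc
\[ \{\nu(T-T_0)\leq0\}=\{\nu(T)\leq\delta',\ \nu(t)\leq0\}, \]
and $\nu_\eta\leq\nu_{\delta'}$ its size function. By \eqref{zact} and \eqref{Dtheta}, $\nu_{\delta'}(\sigma t-t-\chi(\sigma))<0$ for $\sigma\in H$ and for $\sigma=\gamma$. This proves the claim.

Expanding in powers of $T-T_0$ gives the following fact about $A\in L[x]$ of weight at most $s$, with form $\bar A$ in weight $s$ :
\begin{equation}\label{obs}
\nu_\eta(A)<s-j\delta\quad\Longrightarrow\quad S^{j+1}\mid\bar A.
\end{equation}

\step{II}{An equation over $K_1$.}
Define elements of $K_1[x]$ by $\theta_0:=\theta$, $\theta_{j+1}:=\theta_j^p+a_{\chi^{p^j}}$ and
\[ P_0:=\theta\sum_{j=0}^nr_j\theta_j-\sum_{j<n}a_{\xi_j}\theta_{j+1},\qquad Q_0:=\sum_{j<n}c_{\xi_j}\theta_j. \]
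By \eqref{zrel}, $\theta_j=t^{p^j}-z_{\chi^{p^j}}+O(p\delta'-1)$ for $\nu_\eta$. Put $Q_H:=\sum_{j<n}z_{\xi_j}t^{p^j}$. By \eqref{xi} and \eqref{zrel},
\[ z_\chi R(t)+z_{R(\chi)}t=\wp(Q_H)-\sum_{j<n}a_{\xi_j}t^{p^{j+1}}+O(p\delta'-1). \]
Therefore, for $\nu_\eta$,
\begin{equation}\label{P0}
P_0=f(t)-\wp(Q_H)+b_0+O(2p\delta'-1),
\end{equation}
where $b_0\in L$ has size at most $(p+1)\delta'$. The error has negative size by \eqref{delta}.

The operator $D$ does not lower $\nu_\eta$, so we introduce an auxiliary size function on $K_1[x]$. Write $A$ as a polynomial in $T,\theta_1,\dots,\theta_n$ over $K_1$, give each of these variables the size $\delta'$, and take the Gauss size. Let $\nu_*(A)$ be the infimum over all such expressions. Then $\nu_\eta\leq\nu_*\leq\nu_{\delta'}$. \emph{Until the end of Step III, the symbol $O$ refers to $\nu_*$, and ``small'' means of size $<-\delta'$.}

By \eqref{Dtheta}, \eqref{crel} and induction on $j$,
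\begin{equation}\label{Dthetaj}
D\theta_j=c_{\chi^{p^j}}+O((p-1)\delta'-1).
\end{equation}
Hence $D$ lowers $\nu_*$ by $\delta'$, and $J$ raises it by at most $\delta'$. In particular, $J$ sends small elements to elements of negative size.

We now compute modulo $O((2p-1)\delta'-1)$, which is small, and modulo constants in $K_1$ of size at most $p\delta'$. Using \eqref{Dthetaj}, \eqref{xi} and \eqref{crel} in turn,
\begin{align*}
DP_0&\equiv c_\chi\sum_{j\leq n}r_j\theta_j+c_{R(\chi)}\theta-\sum_{j<n}(Da_{\xi_j})\theta_{j+1}\\
&\equiv\sum_{j<n}(c_{\xi_j^p}-Da_{\xi_j})\theta_{j+1}-Q_0\ \equiv\ \sum_{j<n}c_{\xi_j}^p\theta_{j+1}-Q_0\ \equiv\ \wp(Q_0).
\end{align*}
So there is $b_1\in K_1$ with
\begin{equation}\label{DP0}
DP_0=\wp(Q_0)+b_1+\text{small},\qquad\nu(b_1)\leq p\delta'.
\end{equation}

\step{III}{Descent to $K$.}
Let $Q:=J(Q_0)$, so that $\nu_*(Q)\leq2\delta'$. By \eqref{Dthetaj} and Lemma \ref{lemcyc}.1, modulo terms of size $<-p\delta'$,
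\[ \Tr(c_{\xi_j}\theta_j)\equiv\Tr(c_{\xi_j})\theta_j+\tbinom p2c_{\xi_j}c_{\chi^{p^j}}\equiv0. \]
Hence $DQ-Q_0=-\ee\Tr Q_0$ is small. So is $D(Q^p)-(DQ)^p=O((2p-1)\delta'-1)$. By \eqref{DP0}, the polynomial $A_1:=P_0-\wp(Q)$ satisfies $DA_1=b_1+\text{small}$.

It remains to cancel $b_1$. One has $\nu(\Tr b_1)\leq p\delta'-(p-1)\delta$, and we claim that $\nu(\Tr b_1)<-(p-2)\delta$. If $u=p^*$, this holds because $p\delta'<\delta$. Otherwise the break of $\psi_1$ is prime to $p$, so that $(p-2)\delta\notin\nu(K^\times)$. Apply Lemma \ref{lemcyc}.4 to $\Tr b_1$, then Lemma \ref{lemcyc}.2. We obtain $\beta,b_2\in K_1$ and a real number $\mu$ such that
\begin{equation}\label{mu}
\begin{gathered}
p\delta'\leq\mu<\min\big(p\delta,\ 1-(p-2)\delta\big),\\
p\nu(\beta)\leq\mu,\qquad\nu(b_2)\leq\mu+\delta,\qquad Db_2=\wp(\beta)-b_1+O(\mu-1).
\end{gathered}
\end{equation}
In the sequel $(\beta,b_2,\mu)$ may be any triple satisfying \eqref{mu}. Note that $\mu+\delta<1$.

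Put $A_2:=b_2-\wp(J\beta)$. The elements $\ee\Tr\beta$ and $D((J\beta)^p)-(DJ\beta)^p$ both have size $<-(p-2)\delta+(p-1)\delta'\leq-\delta'$. Hence $DA_2=-b_1+\text{small}$. We define
\[ P_i:=A_i-J(DA_i)\in K[x]\quad(i=1,2),\qquad P:=P_1+P_2. \]
Then $P-A_1-A_2$ has negative size, and
\begin{equation}\label{sizes}
\nu_\eta(P_1)\leq2p\delta'<1,\qquad\nu_\eta(P_2)\leq\mu+\delta<1.
\end{equation}
Let $\mathcal{K}$ and $\mathcal{L}$ be the completions of $K(x)$ and $L(x)$ at $\eta$. All the summands of $A_1$, $A_2$ and \eqref{P0} have size $<1$. So (A1) gives
\begin{equation}\label{class}
[P]=[f(t)]+[b_0]+[b_2]\quad\text{over }\mathcal{L}.
\end{equation}

\step{IV}{The leading forms of $P$.}
Let $\mathcal{S}(s)$ be the set of polynomials $\Pi^p+A$, where $\Pi,A\in K_1[x]$ satisfy $p\wt\Pi\leq s$ and $\wt A\leq s-(p-1)\delta$. Since $(p-1)\delta\leq1$, it is an additive group, and $\mathcal{S}(s)\mathcal{S}(s')\subset\mathcal{S}(s+s')$. By Lemma \ref{lemcyc}.3, any $b\in K$ lies in $\mathcal{S}(\nu(b))$.

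One has $\wt(J\beta)\leq\mu/p+\delta$ and $\wt(DA_2)\leq\mu$. Therefore
\begin{equation}\label{P2}
P_2\in\mathcal{S}(\mu+p\delta),\qquad\mu+p\delta<2p\delta\leq hu.
\end{equation}

We turn to $P_1$. By Step I, $\theta$ has weight $\delta$ and $\bar\theta$ has a simple zero at $S=0$. The polynomial $\theta_j$ has weight $p^j\delta$ and form $\bar\theta^{p^j}$. Since $\iota$ is generic, $c_{\xi_{n-1}}$ is a unit. So $Q_0$ has weight $(h-1)\delta$ and form $\bar\theta^{h-1}$, and $\wt Q\leq h\delta$. Apply \eqref{obs} to $DQ-Q_0$ and to $Q$, noting that $2\delta'<\delta$. This yields
\begin{equation}\label{Qform}
\wt(DQ)=(h-1)\delta,\quad\ord_0\overline{DQ}=h-1,\qquad\wt Q=h\delta,\quad S^h\mid\bar Q.
\end{equation}

Put $E:=P_1+Q^p=P_0+Q-J(DA_1)$. One has $\wt P_0=(q+1)\delta$ and $\wt(DA_1)\leq q\delta$. For the latter, note that the cross terms in $D(Q^p)$ have weight at most $q\delta+(p-1)\delta-1$. So $\wt E\leq(q+1)\delta$. In this weight :
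\begin{itemize}
\item the form of $P_0$ is $\bar\theta^{q}(\bar\theta+\text{constant})$ ;
\item the forms of $Q$ and $J(b_1)$ vanish ;
\item the form of $J(DA_1-b_1)$ is divisible by $S^{q+2}$, by \eqref{obs}.
\end{itemize}
Hence
\begin{equation}\label{Eform}
\wt E=(q+1)\delta,\qquad\bar E=S^q(e_0+e_1S+\cdots),\quad e_1\neq0.
\end{equation}

When $u<p^*$ we can also bound degrees. Say that a polynomial of weight at most $j\delta$ is \textsl{good} in this weight if, up to lower weight, it is homogeneous of degree $j$ in $\alpha$ and $x$, with Teichm\"uller coefficients. Goodness is preserved by sums and products. It is preserved by $D$, which acts on the leading parts as $\partial/\partial\alpha$. As $\ee$ is good in weight $(p-1)\delta$, it is also preserved by $J$, by the expansion in Lemma \ref{lemJ}. Finally $(p-1)\delta<1$, so the cross terms in $D(Q^p)$ do not contribute. Thus $\theta$, $P_0$, $Q_0$, $Q$, $DA_1$ and $E$ are good in the weights given above, and
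\begin{equation}\label{good}
\bar Q=S^h,\qquad\deg\bar E=q+1\qquad\text{if }u<p^*.
\end{equation}

\step{V}{Reduction to a statement about twists.}
Let $\psi:\Gal(\Ka/K)\to\Z/p\Z$ be a character. By \eqref{class}, the extension of $\mathcal{K}$ with class $[P]+\psi$ has residue field $k(A_R)$ after base change to $\Ka$. The group $\Gal(\Ka/K)$ acts on this residue field. By Step I the action is a morphism $\rho_\psi$ to $\GR$ lifting $\chi$.

Twisting a torsor by $\psi$ multiplies this action by $\psi$, viewed with values in ${\rm Z}(\GR)$. Two lifts of $\chi$ differ by such a character. So we can fix $\psi$ with $\rho_\psi=\iota$. Changing $\psi$ by a character of $V$ only conjugates $\rho_\psi$ in $\GR$, so only the class over $\mathcal{L}$ matters.

By paragraph 1 of section 2, it is now enough to find a curve $\mathcal{Y}$ satisfying Proposition \ref{close} whose fiber over $\eta$ has class $[P]+\psi$. Indeed $\eta\in\Delta_r$ for $r$ close to $0$, since $\delta'<\delta$.

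\emph{If $u>p^*/2$, we may assume that $\psi=0$.} In this case
\[ p^*-u<\min\big(p\delta,\,1-(p-2)\delta\big), \]
so we may enlarge $\mu$ in \eqref{mu} to get $\mu\geq p^*-u$. By Herbrand's theorem the restriction of $\psi$ to $K_1$ has depth at most $p^*-u+\delta$. It is therefore $[b_3]$ with $\nu(b_3)\leq\mu+\delta<1$. This class is fixed by $\gamma$, so $Db_3=\wp(\beta')$ with $\beta'\in K_1$ and $p\nu(\beta')\leq\mu$. The triple $(\beta+\beta',b_2+b_3,\mu)$ satisfies \eqref{mu}. By \eqref{class}, using it adds $\psi$ to the class of $P$ over $\mathcal{L}$.

\step{VI}{End of the proof when $\psi$ has depth $<hu$.}
We first find an equation for $[P]+\psi$ of the shape
\begin{equation}\label{eqF}
y^p-\epsilon y=F:=b'(b''+P+\kappa P_2^2),
\end{equation}
with $b',b'',\kappa\in K$, $\nu(b'')<hu$ and $\nu(\kappa)\leq-p^*$, and with $b'$ a unit if $\epsilon=1$. For $\psi=0$ take $\epsilon=1$ and $F=P$.

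Otherwise $\delta\leq1/(2p-2)$ by Step V. By \eqref{sizes}, $\nu_\eta(P_1)\leq2\delta$, while $P_2$ and $P$ have size $<(p+1)\delta$. Since $(p+3)\delta\leq p^*$ and $3(p+1)\delta\leq2p^*$, we get
\begin{equation}\label{trunc}
\nu_\eta(P^2-P_2^2)<p^*,\qquad\nu_\eta(P^j)<(j-1)p^*\quad(j\geq3).
\end{equation}
If $\psi=[b]$ as in (A3), the class $[P]+\psi$ is given by $y^p-y=b\oplus P$. If $\psi$ has depth $p^*$ and is the Kummer class of $b$, it is given by $y^p=b\,\omega^{-p}\mathcal{E}(\omega^pP)$. In both cases the right-hand side is $b'(b''+P+\sum_{j\geq2}\kappa_jP^j)$, where $\nu(b'')$ is the depth of $\psi$ and $\nu(\kappa_j)\leq-(j-1)p^*$. By \eqref{trunc}, replacing the sum by $\kappa_2P_2^2$ changes the bracket by a term of negative size. This does not affect the class, and we obtain \eqref{eqF}.

Let $\mathcal{Y}$ be the normalization of \eqref{eqF} over a disc $\Delta_{r_0}$ with $r_0>0$. We check Proposition \ref{close} with $K'=K_1$. From \eqref{mu},
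\[ (p-2)\mu+p\mu<(p-2)p\delta+p\big(1-(p-2)\delta\big)=p, \]
that is, $2\mu<p^*$. Together with \eqref{P2}, this shows that $b''+P_2+\kappa P_2^2$ lies in $\mathcal{S}(s)$ for some $s<hu$. Choose $c\in K_1$ with $b'=c^p(1+O(-(p-1)\delta))$. Then $F=\Pi^p+F_1$, where
\[ \Pi=-cQ+\text{lower weight},\qquad F_1=b'E+(c^p-b')Q^p+\text{lower weight}. \]
These have weights $\nu(c)+h\delta$ and $\nu(b')+(q+1)\delta$. So (a) holds, since $(p-1)\delta<p^*$ and $h<q+1$.

The term $(c^p-b')Q^p$ contributes a multiple of $S^{q+p}$ to $\bar F_1$. So $\bar F_1$ has the shape \eqref{Eform}. Put $F_2:=Dw=-D\Pi$. Up to lower weight it is $c\,DQ+(Dc)\gamma(Q)$. By \eqref{Qform} it has weight $\nu(c)+(h-1)\delta$, and $\ord_0\bar F_2=q/p$. Thus (b) holds with $d=\delta/p$, and $(c_0)$ holds.

\step{VII}{End of the proof when $\psi$ has depth $p\delta_1\geq hu$.}
Here $u\leq p^*/2$, so the break of $\psi_1$ is prime to $p$, as is $h$. This excludes $hu=p^*$. Hence $\wt P=hu<p^*$, and $y^p-y=P$ is a torsor over $\Delta_{r_0}$ for some $r_0>0$. Let $\mathcal{Y}$ be its twist by $\psi$ and let $K'/K$ be the extension cut out by $\psi$. In this step $D$ refers to a generator of $\Gal(K'/K)$. We choose it so that it acts on $\mathcal{Y}_{K'}$, given by $y^p-y=P$, through $y\mapsto y\boxplus1$.

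Recall that $P=-Q^p+E+P_2$ and that $(p-1)\delta<1$. By \eqref{P2}, \eqref{Eform} and \eqref{good}, the form of $P$ is $S^{ph}$, and $dP/dx$ has weight $q\delta$ and form $S^q$. Write $P=\sum p_ix^i$. The sum of the terms with $p\nmid i$ therefore has weight $(q+1)\delta$ and a form of degree $q+1$.

Choose $\pi_i\in K'$ with $p_{pi}=\pi_i^p(1+O(-(p-1)\delta_1))$, and put
\[ \Pi:=\sum\pi_ix^i,\qquad F_1:=P-\Pi^p. \]
Since $\delta_1>\delta$, we have $\wt F_1=(q+1)\delta$ and $\deg\bar F_1=q+1$. Also $\wt\Pi=h\delta$ and $\bar\Pi=S^h$. So (a) holds.

Now $Dw=Dy-D\Pi$. One has $Dy\sim1$, because $(p-1)h\delta<1$, and $\wt(D\Pi)\leq h\delta-\delta_1\leq0$. If $\delta_1>h\delta$, then $Dw\sim1$. If $\delta_1=h\delta$, the leading coefficients $\pi_i$ have size $(h-i)\delta$. By Lemma \ref{lemcyc}.1, the form of $D\Pi$ in weight $0$ is then a multiple of $(h-x\frac d{dx})S^h=hS^{h-1}$. In both cases $F_2:=1-D\Pi$ has weight $0$, $Dw\sim F_2$ and $\deg\bar F_2\leq q/p$. Thus (b) holds with $d=(q+1)\delta/p<h\delta\leq\delta_1$, and $(c_\infty)$ holds.
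\end{proof}

\noindent\textbf{Remark :} If the last nontrivial ramification group of $V$ has order $p$, then every $\iota$ is generic. Indeed, the $\psi_i$ with $i\geq2$ can be taken of depth $<u$. The residues of the $\beta_i$ then lie in $\F_p$, so $\Psi$ is evaluation at a nonzero element of $V$. We do not know whether non-generic isomorphisms are always realized.

\section{Ramification and conductors.}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\ell\neq p$ be a prime. The group $G$ acts on the $\ell$-adic Tate module of $\Jac(C)$ through its action on $A_R$ \cite{SeT}. Since $A_R/{\rm Z}(G)\simeq\mathbb{P}^1_k$, the center fixes no nonzero vector. Every nontrivial $G_i$ is normal in $G$, so it contains the center. Therefore
\[ \sw(\Jac(C)/K)=2g\sum_{i\geq1,\ G_i\neq\{1\}}\frac{|G_i|}{|G|}=2g\,u_M, \]
and the tame part of the conductor is $2g=q(p-1)$.

It remains to find an extension with the stated filtration. Let $\pi$ be a uniformizer of $K$ and let $L:=K(z)$, where $z^{q^2}+z=\pi^{-1}$. Then $z^{-1}$ is a uniformizer of $L$. For $0<i<q^2$, the element $\binom{q^2}{i}z^{q^2-i}$ has $v_L$-valuation at least $q^2/p\geq q$. By Hensel's lemma, for each $a\in k$ with $a^{q^2}+a=0$ there is a conjugate $\sigma_a(z)\in L$ congruent to $z+a$ modulo $z^{-q}$. So $L/K$ is Galois with group $(\Z/p\Z)^{2n}$ and single break $1$.

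Let $M:=L(y)$, where $y^p-y=z^{1+q}$. This is a cyclic extension of $L$ with break $1+q$. By paragraph 2 of section 2 applied to $t^q$, there is an additive polynomial $H_a$ of degree at most $q/p$ such that
\[ \sigma_a(z^{1+q})-z^{1+q}-\wp(H_a(z)) \]
is integral. As $\nu(z^{1+q})<1$, the automorphism $\sigma_a$ extends to $M$ by $y\mapsto y+H_a(z)+c$ with $c$ integral. Reducing $c$ embeds $\Gal(M/K)$ in the group of substitutions
\[ (t,w)\mapsto(t+a,\,w+H_a(t)+c),\qquad c\in k. \]
In this group, commutators and $p$-th powers do not depend on $c$, so they are the same as in $\mathcal{G}_{t^q}$. Hence $\Gal(M/K)$ is extra-special of order $pq^2$ and exponent $p$. Its lower breaks are $1$ and $1+q$, so $u_M=1+1/q$. Theorem \ref{thmA}, applied to $M$ and any $R$, completes the proof.
\end{proof}

\begin{thebibliography}{LM06}

\bibitem[BL85]{BL} S. Bosch and W. L\"utkebohmert. Stable reduction and uniformization of abelian varieties I. \emph{Math. Ann.} 270, 1985.

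\bibitem[Ch14]{Ch} P. Chr\'etien. Lifting Artin--Schreier covers with maximal wild monodromy. \emph{Manuscripta Math.} 143, 2014. arXiv:1205.5120.

\bibitem[CM13]{CM} P. Chr\'etien and M. Matignon. Maximal wild monodromy in unequal characteristic. \emph{J. Number Theory} 133, 2013. arXiv:1110.1960.

\bibitem[Co20]{Co} N. Coppola. Wild Galois representations: a family of hyperelliptic curves with large inertia image. arXiv:2001.08287.

\bibitem[Ga96]{Ga} M. Garuti. Prolongement de rev\^etements galoisiens en g\'eom\'etrie rigide. \emph{Compositio Math.} 104, 1996.

\bibitem[GM98]{GM} B. Green and M. Matignon. Liftings of Galois covers of smooth curves. \emph{Compositio Math.} 113, 1998.

\bibitem[GV92]{GV} G. van der Geer and M. van der Vlugt. Reed--Muller codes and supersingular curves I. \emph{Compositio Math.} 84, 1992.

\bibitem[Ko26]{Ko} A. Konstantinou. Curves with absolutely irreducible Tate modules over $p$-adic fields. arXiv:2611.09393.

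\bibitem[LM05]{LM} C. Lehr and M. Matignon. Automorphism groups for $p$-cyclic covers of the affine line. \emph{Compositio Math.} 141, 2005.

\bibitem[LM06]{LM2} C. Lehr and M. Matignon. Wild monodromy and automorphisms of curves. \emph{Duke Math. J.} 135, 2006.

\bibitem[LT65]{LT} J. Lubin and J. Tate. Formal complex multiplication in local fields. \emph{Ann. of Math.} 81, 1965.

\bibitem[MW56]{MW} R. E. MacKenzie and G. Whaples. Artin--Schreier equations in characteristic zero. \emph{Amer. J. Math.} 78, 1956.

\bibitem[Se79]{Se} J.-P. Serre. \emph{Local Fields}. Springer, 1979.

\bibitem[ST68]{SeT} J.-P. Serre and J. Tate. Good reduction of abelian varieties. \emph{Ann. of Math.} 88, 1968.

\bibitem[St73]{St} H. Stichtenoth. \"Uber die Automorphismengruppe eines algebraischen Funktionenk\"orpers von Primzahlcharakteristik I. \emph{Arch. Math.} 24, 1973.

\bibitem[Ta67]{Ta} J. Tate. $p$-divisible groups. In \emph{Proceedings of a Conference on Local Fields}. Springer, 1967.

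\end{thebibliography}

\end{document}
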